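\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A Spectral Proof of the Tori Gap Theorem]{A Spectral Proof of the Gap Theorem for Willmore Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Marques and Neves, the M\"obius images of the Clifford torus are the only minimizers of the Willmore energy among tori in $\R^3$. Mondino and Nguyen deduced that they are also the only critical tori with energy close to the minimum $2\pi^2$. We give a simpler proof of this gap theorem. The perturbation analysis of the fourth order Willmore equation is replaced by a count of the first six eigenvalues of $-\Delta-|A^\circ|^2$ and one application of the Gauss--Bonnet formula.
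\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of a closed surface $\Sigma$ immersed in $\R^3$ is
\[
\W(\Sigma)=\int_\Sigma H^2\,d\mu ,
\]
where $H$ is the average of the principal curvatures. It is unchanged by M\"obius transformations, and its critical points are called Willmore surfaces. The Clifford torus $T_{Cl}$, the torus of revolution with radii $\sqrt2$ and $1$, has energy $2\pi^2$, and its M\"obius images are called \emph{conformal Clifford tori}. Confirming a conjecture of Willmore \cite{Will}, Marques and Neves \cite{MN} proved that every other torus has larger energy.

One may then ask how close the next critical value can be. For spheres the answer comes from Bryant's classification \cite{Bry}, by which all critical values are multiples of $4\pi$. In genus one there are infinitely many Willmore surfaces, among them Pinkall's Hopf tori \cite{Pin}, and Mondino and Nguyen \cite{MoN} obtained the following result.

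\begin{theorem}[Gap Theorem for Willmore Tori]\label{Thm:Gap}
There is a constant $\epsilon_0>0$ such that every smoothly immersed Willmore torus $T\subset\R^3$ with
\[
\W(T)\le 2\pi^2+\epsilon_0
\]
is a conformal Clifford torus. In particular $\W(T)=2\pi^2$.
\end{theorem}

The purpose of this note is to give a simpler proof. We begin as in \cite{MoN}: by \cite{MN} and the compactness theorem of Kuwert and Sch\"atzle \cite{KS}, a sequence of counterexamples would subconverge to $T_{Cl}$ modulo M\"obius transformations. The problem, which these two results leave open, is to exclude such a sequence.

In \cite{MoN} this takes four ingredients: Weiner's theorem \cite{Wei} on the kernel and coercivity of the second variation of $\W$, a normalization built with the implicit function theorem, an expansion of the Willmore operator in $H^{-2}$, and $\varepsilon$-regularity to absorb the remainder. Alternatively, one can quote the \L ojasiewicz--Simon inequality of Chill, Fa\v{s}angov\'a and Sch\"atzle \cite{CFS}, which forces critical points near $T_{Cl}$ to have energy $2\pi^2$. The work then lies in that inequality, which rests on Fredholm theory for the linearized equation, a reduction to finite dimensions, and \L ojasiewicz's theorem on analytic functions.

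We use none of these tools, and we never linearize the Willmore equation. We view the torus in $S^3$ and consider the operator $L=-\Delta-|A^\circ|^2$, where $A^\circ$ is the tracefree second fundamental form. On the Clifford torus its eigenvalues are
\[
-2,\ 0,\ 0,\ 0,\ 0,\ 2,\ \dots
\]
On a nearby Willmore torus the four zeros cannot move, because the Willmore equation provides four explicit solutions of $Lu=0$. So the second eigenvalue is still zero. Testing it with the coordinate functions gives $\int H^2\,d\mu\le0$ for a suitable M\"obius image in $S^3$, and the case of equality identifies that image as the Clifford torus.

\begin{remark}
Both halves of this argument have a history. The solutions of $Lu=0$ are components of the conformal Gauss map, whose harmonicity goes back to Blaschke and Thomsen; see \cite{Bry}. The test function method is that of Hersch \cite{Her} and Li and Yau \cite{LY}. It was used to characterize the Clifford torus among minimal surfaces by Montiel and Ros \cite{MR} and Urbano \cite{Urb}. Closest to our use of it are the second eigenvalue estimates for arbitrary surfaces by Mendes \cite{Men}, who follows Souam, and by Batista, Cavalcante, Mendes and Nunes \cite{BCMN}. Thus we claim no novelty for Lemmas \ref{Lem:Kernel} and \ref{Lem:Second}, although we prove both. Our contribution is the eigenvalue count that joins them into a proof of Theorem \ref{Thm:Gap}.
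\end{remark}

\begin{remark}
An input of the strength of \cite{MN} is unavoidable. Indeed, Theorem \ref{Thm:Gap} applied to Simon's minimizing torus \cite{Sim} gives back the Willmore conjecture.
\end{remark}

Section \ref{Sec:Prel} fixes notation and states the results we quote. Section \ref{Sec:Gap} contains the two lemmas and the proof of Theorem \ref{Thm:Gap}.

\section{Preliminaries}\label{Sec:Prel}

We identify $\R^3\cup\{\infty\}$ with the unit sphere $S^3\subset\R^4$ by stereographic projection. Throughout, $\Sigma=\R^2/(2\pi\Z)^2$, and $f:\Sigma\to S^3$ is a smooth immersion with induced metric $g$, area measure $\mu$ and unit normal $\nu$. We set $d\nu=-df\circ A$, $H=\frac12\operatorname{tr}A$ and $A^\circ=A-H\,\mathrm{Id}$, so that $|A^\circ|^2=|A|^2-2H^2$. In $S^3$ the energy takes the form $\W(f)=\int(1+H^2)\,d\mu$, and its Euler--Lagrange equation is
\begin{equation}\label{eq:Will}
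\Delta H+|A^\circ|^2H=0 .
\end{equation}
The Gauss curvature is $1+H^2-\frac12|A^\circ|^2$. Since $\Sigma$ is a torus, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\int_\Sigma\big(2-|A^\circ|^2\big)\,d\mu=-2\int_\Sigma H^2\,d\mu .
\end{equation}

Define
\[
L=-\Delta-|A^\circ|^2,\qquad Q(u)=\int_\Sigma u\,Lu\,d\mu=\int_\Sigma\big(|\nabla u|^2-|A^\circ|^2u^2\big)\,d\mu ,
\]
and let $\lambda_1(f)<\lambda_2(f)\le\lambda_3(f)\le\cdots$ be the eigenvalues of $L$, repeated according to multiplicity. If immersions converge in $C^2$ to an immersion, then $g$ and $|A^\circ|^2$ converge uniformly. By the min-max formula, each $\lambda_k$ is therefore continuous in the $C^2$ topology.

If $\tilde f=\Phi\circ f$ for a M\"obius transformation $\Phi$, and $\tilde g=e^{2\omega}g$ is its metric, then $\tilde\Delta=e^{-2\omega}\Delta$ and $|\tilde A^\circ|^2=e^{-2\omega}|A^\circ|^2$. Hence
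\begin{equation}\label{eq:Inv}
\tilde L=e^{-2\omega}L,\qquad \tilde Q=Q .
\end{equation}

In $S^3$ the Clifford torus and its normal are
\[
f_{Cl}=\tfrac1{\sqrt2}(\cos x,\sin x,\cos y,\sin y),\qquad
\nu_{Cl}=\tfrac1{\sqrt2}(\cos x,\sin x,-\cos y,-\sin y).
\]
Here $g=\frac12(dx^2+dy^2)$, $H=0$ and $|A^\circ|^2=2$. So $L$ has the eigenvalues $2(j^2+k^2)-2$ with $(j,k)\in\Z^2$, and in particular
\begin{equation}\label{eq:Spec}
\lambda_1(f_{Cl})=-2,\qquad \lambda_2(f_{Cl})=\dots=\lambda_5(f_{Cl})=0,\qquad\lambda_6(f_{Cl})=2 .
\end{equation}

We need two elementary classical facts, whose short proofs we recall.

\smallskip
(a) \cite{Her,LY} \emph{For every positive continuous function $\phi$ on $\Sigma$ there is a M\"obius transformation $\Phi$ of $S^3$ with $\int\phi\,(\Phi\circ f)\,d\mu=0$.}

Indeed, normalize $\int\phi\,d\mu=1$, and for $a\in\R^4$ with $|a|<1$ consider the M\"obius transformation $\Phi_a(p)=a+(1-|a|^2)(p+a)/|p+a|^2$. By dominated convergence, $a\mapsto\int\phi\,(\Phi_a\circ f)\,d\mu$ extends continuously to the closed ball and is the identity on the boundary. By Brouwer's theorem it has a zero.

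\smallskip
(b) \cite{Law,CdCK} \emph{If $H\equiv0$ and $|A|^2\equiv2$, then $f(\Sigma)$ is congruent to $f_{Cl}(\Sigma)$.}

Indeed, the principal curvatures are $\pm1$, so the principal directions are parallel by the Codazzi equation. Thus there are local coordinates with $\nu_x=f_x$ and $\nu_y=-f_y$. Then $\alpha=\frac12(f+\nu)$ depends only on $x$, and $\beta=\frac12(f-\nu)$ only on $y$. These regular curves satisfy $|\alpha|^2=|\beta|^2=\frac12$ and $\alpha(x)\perp\beta(y)$ for all $x,y$, so they are arcs of circles in two orthogonal planes. Since $f=\alpha+\beta$ and $\Sigma$ is closed and connected, the claim follows.

\smallskip
Finally, we state the two global results that are also the starting point of \cite{MoN}. They apply to immersed tori with $\W<8\pi$, since these are embedded \cite{LY}.

\begin{theorem}[Kuwert--Sch\"atzle {\cite[Theorem 5.3]{KS}}; see also \cite{Riv}]\label{Thm:KS}
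Let $\delta>0$. Every sequence of embedded Willmore tori in $\R^3$ with $\W\le8\pi-\delta$ has a subsequence which, after suitable M\"obius transformations, converges smoothly to an embedded torus in $\R^3$.
\end{theorem}

\begin{theorem}[Marques--Neves {\cite[Theorem A]{MN}}]\label{Thm:MN}
An embedded torus has $\W\ge2\pi^2$, with equality only if it is a conformal Clifford torus.
\end{theorem}

\section{Gap Theorem for Willmore Tori}\label{Sec:Gap}

The first lemma is the only place where the equation \eqref{eq:Will} is used.

\begin{lemma}\label{Lem:Kernel}
If $f:\Sigma\to S^3$ is a Willmore immersion, then the four components of $N=\nu+Hf$ lie in the kernel of $L$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Lem:Kernel}}]
The Gauss formula $\nabla^2_{ij}f=A_{ij}\nu-g_{ij}f$ and the Codazzi equation $\operatorname{div}A=2\nabla H$ give
\begin{align*}
\Delta\nu&=-2\,df(\nabla H)-|A|^2\nu+2Hf,\\
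\Delta(Hf)&=(\Delta H)f+2\,df(\nabla H)+2H^2\nu-2Hf .
\end{align*}
The sum is $\Delta N=(\Delta H)f-|A^\circ|^2\nu$, which equals $-|A^\circ|^2N$ by \eqref{eq:Will}.
\end{proof}

The second lemma holds for all immersed tori.

\begin{lemma}\label{Lem:Second}
If $f:\Sigma\to S^3$ is an immersion with $\lambda_2(f)\ge0$, then $f(\Sigma)$ is a conformal Clifford torus.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Lem:Second}}]
Let $\phi>0$ be a first eigenfunction of $L$. By (a) there is a M\"obius image $\tilde f=\Phi\circ f$ whose components $\tilde f^1,\dots,\tilde f^4$ are orthogonal to $\phi$ in $L^2(\mu)$. Since $\lambda_2(f)\ge0$, we have $Q(\tilde f^i)\ge0$, with equality only if $L\tilde f^i=0$. Now $|\tilde f|^2=1$ and $|d\tilde f|^2_{\tilde g}=2$, so \eqref{eq:Inv} and \eqref{eq:GB} yield
\[
0\le\sum_{i=1}^4Q(\tilde f^i)=\sum_{i=1}^4\tilde Q(\tilde f^i)
=\int_\Sigma\big(2-|\tilde A^\circ|^2\big)\,d\tilde\mu=-2\int_\Sigma\tilde H^2\,d\tilde\mu .
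\]
Hence $\tilde H\equiv0$ and $L\tilde f=0$. The first identity gives $\tilde\Delta\tilde f=-2\tilde f$, and the second then gives $0=\tilde L\tilde f=(2-|\tilde A|^2)\tilde f$. Thus $|\tilde A|^2\equiv2$, and (b) applies to $\tilde f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:Gap}}]
If the theorem fails, then for each $n\ge1$ there is a Willmore torus $T_n$ with $\W(T_n)\le2\pi^2+\frac1n$ which is not a conformal Clifford torus. Since $2\pi^2+1<8\pi$, Theorem \ref{Thm:KS} applies. The limit torus has energy at most $2\pi^2$, so it is a conformal Clifford torus by Theorem \ref{Thm:MN}. After passing to a subsequence and applying M\"obius transformations, we may therefore parametrize the $T_n$ by Willmore immersions
\[
f_n:\Sigma\to S^3,\qquad f_n\to f_{Cl}\quad\text{in }C^2 .
\]

With the appropriate choice of normals, $N_n=\nu_n+H_nf_n$ converges uniformly to $\nu_{Cl}$. The four components of $\nu_{Cl}$ are linearly independent, hence so are those of $N_n$ for large $n$. By Lemma \ref{Lem:Kernel}, at least four of the numbers $\lambda_k(f_n)$ are zero. On the other hand, \eqref{eq:Spec} and the continuity of the eigenvalues give
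\[
\lambda_1(f_n)<0<\lambda_6(f_n)
\]
for large $n$. The four zeros must then be $\lambda_2(f_n),\dots,\lambda_5(f_n)$. By Lemma \ref{Lem:Second}, $T_n$ is a conformal Clifford torus, a contradiction.
\end{proof}

\end{document}
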